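\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{teo*}{Theorem}
\newtheorem*{defi*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\renewcommand{\O}{\mathcal O}
\renewcommand{\L}{\mathbb L}
\newcommand{\T}{\mathbb T}
\newcommand{\MD}{\mathcal{MD}}
\newcommand{\Li}{\mathcal L}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ph}{\widehat P}
\newcommand{\p}{\mathfrak p}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Pois}{\mathrm{Pois}}
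\newcommand{\dgOp}{\mathsf{dgOp}}
\newcommand{\dgLie}{\mathsf{dgLie^{gr}}}

\title{Poisson bivectors and Poisson brackets\\ via a universal lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a commutative dg algebra over a field of characteristic zero. A theorem of Melani compares the space of shifted Poisson structures on $\Spec\,A$, defined by polyvector fields, with the space of homotopy Poisson algebra structures extending the product of $A$. We give a short proof which needs neither an explicit cofibrant model of the Poisson operad nor the computation of a deformation complex. Homotopy brackets are turned into multi-derivations by lifting the universal bracket to a functorial resolution of commutative algebras.
\end{abstract}

\section*{Introduction}

On a smooth affine variety, a Lie bracket on functions which obeys the Leibniz rule is the same thing as a bivector field with vanishing Schouten square. In derived algebraic geometry each of these descriptions gives a space of Poisson structures, and it is no longer evident that the two agree. A polyvector field on a cofibrant algebra satisfies the Leibniz rule exactly, whereas a homotopy Poisson bracket satisfies it only up to a coherent system of homotopies.

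The two spaces are the following; the notation is explained in Section 1.

\begin{defi*}[\cite{PTVV}, \cite{Me}]
Let $A$ be a commutative dg algebra, $X=\Spec\,A$ and $n\in\mathbb Z$. Put
$$\Pois(X,n)=\Map_{\dgLie}\big(k[-1](2),\Pol(X,n)[n+1]\big),$$
and write $P^h_{n+1}(A)$ for the homotopy fiber, over the product of $A$, of
$$\Map_{\dgOp}(P_{n+1},\End_A)\longrightarrow\Map_{\dgOp}(\Comm,\End_A).$$
\end{defi*}

Our aim is a simple proof of the main theorem of \cite{Me}, on which the general theory of \cite{CPTVV} relies. It is stated in \cite{Me} for algebras that are bounded above, an assumption we will not need.

\begin{teo*}[Melani]
In the homotopy category of simplicial sets there is a natural map
$$\Pois(X,n)\longrightarrow P^h_{n+1}(A),$$
which is an isomorphism whenever the cotangent complex $\L_X$ is perfect.
\end{teo*}

The earlier proofs describe the higher homotopies and then show that they can be removed. Both arguments of \cite{Me} go through a cofibrant model of $P_{n+1}$ made of homotopy derivations, and through a comparison of these with strict derivations. The later proof of Melani and Safronov \cite[Theorem 4.5]{MS}, the simplest one we know, uses Koszul duality for $P_{n+1}$. It expresses the homotopy fiber as the Maurer--Cartan space of a twisted convolution Lie algebra, and identifies that algebra with polyvectors by means of the Harrison complex.

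We never describe the homotopies, and none of these tools is used. Let $\Ph$ be the operad of commutative algebras with a shifted $L_\infty$-structure made of multi-derivations, and let $R\to\Ph$ be \emph{any} cofibrant replacement under $\Comm$. The problem is to turn $R$-structures on $A$ into $\Ph$-structures. Take a functorial resolution $B\to A$ of commutative algebras, and apply the same functor to the universal $R$-algebra, which is $R$ itself. The result is a semi-free resolution of $R$, hence also of $\Ph$, so the tautological brackets of $\Ph$ lift to it. This lift is a universal formula producing a $\Ph$-structure on $B$ from an $R$-structure on $A$. It gives the required inverse because lifts are unique up to homotopy.

Section 1 lists the standard facts that we quote; no result of \cite{Me} or \cite{MS} is assumed. In Section 2 we express the problem in terms of $\Ph$ and $R$, and construct the universal lift. In Section 3 we deduce the theorem.

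Several ingredients are borrowed. The reduction to $\Ph$ in Section 2.2 is due to Melani \cite{Me}, and unshifted $\Ph$-algebras appear in \cite{CF}. Building natural structures on a functor by lifting in right modules over an operad is Fresse's method for the bar complex \cite{Fr2}. Endomorphism operads of morphisms are used as in \cite{Re} and \cite{BM}, and Poisson structures on diagrams as in \cite{Pr}. The inductions in Lemmas \ref{closed} and \ref{iota} are the classical prolongation argument for transitive Lie algebras \cite{GS}. Poisson brackets on the bar-cobar resolution can also be written down by Koszul duality, see \cite{Sa}. The contribution of this paper is the lifting argument of Proposition \ref{universal} and Theorem \ref{comparison}.

\section{Notations}

\begin{itemize}
\item $k$ is a field of characteristic $0$, and $n$ is a fixed integer. Complexes are cohomological and unbounded. A \emph{trivial fibration} is a surjective quasi-isomorphism. We write $\circ$ for the composition product of symmetric sequences and $\Hom_{\mathbb S}$ for the complex of equivariant maps between them. Both preserve quasi-isomorphisms, and $\Hom_{\mathbb S}$ is exact.

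\item As in \cite{Me}, the operads $\Comm$ and $P_{n+1}$ are non-unital, and the bracket of $P_{n+1}$ has degree $-n$. A \emph{commutative algebra} is an algebra over $\Comm$, while a \emph{cdga}, such as the algebra $A$ of the theorem, has a unit. The operadic suspension $s$ is normalized by $s\End_V=\End_{V[1]}$. We use that the operad $\Lie_\infty$ of $L_\infty$-algebras is a resolution of $\Lie$ \cite{GK}.

\item $\dgOp$ is the category of dg-operads, and $\dgLie$ that of weight-graded dg-Lie algebras with bracket of weight $-1$. In these categories, and in that of cdgas, quasi-isomorphisms and surjections are the weak equivalences and fibrations of a model structure \cite{Hi}. In $\dgOp$ the pushout of a quasi-isomorphism along a cofibration is a quasi-isomorphism. This is the main theorem of \cite{HRY}, since in characteristic $0$ all dg-operads are $\Sigma$-cofibrant.

\item $k[-1](2)$ is the one-dimensional Lie algebra in degree $1$ and weight $2$. Its bar-cobar resolution $L_0$ is a cofibrant replacement \cite[Section 11.3]{LV}. It is free on generators $l_p$, $p\geq2$, of degree $1$ and weight $p$, with
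\begin{equation}\label{mc}
dl_p+\tfrac12\sum_{i+j=p+1}[l_i,l_j]=0 .
\end{equation}

\item A \emph{frame} of a fibrant object $E$ is a Reedy fibrant simplicial object $E_\bullet$ with $E_0=E$ and all $E_0\to E_m$ weak equivalences. For $C$ cofibrant, $\Hom(C,E_\bullet)$ computes $\Map(C,E)$, and $\Hom(-,E_\bullet)$ sends cofibrations to Kan fibrations \cite[Section 5.4]{Ho}. The cdgas $\Om_m$ of polynomial forms on the simplices form a frame of $k$.

\item Right modules over an operad $\O$ form a symmetric monoidal dg category, in which free modules satisfy $(G\circ\O)\otimes(G'\circ\O)=(G\otimes G')\circ\O$. A right module $Y$ has an endomorphism operad $\End_Y(p)=\Hom_\O(Y^{\otimes p},Y)$. For an $\O$-algebra $A$, or a map of operads $\O\to\O'$, the functors $-\circ_\O A$ and $-\circ_\O\O'$ are symmetric monoidal dg functors preserving colimits. They send $G\circ\O$ to $G\circ A$ and $G\circ\O'$. Left multiplication makes $\O'$ an $\O'$-algebra in right $\O$-modules. See \cite{Fr1}, or the summary at the beginning of \cite{Fr2}. Complexes are included, as right modules over the unit operad concentrated in arity $0$.

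\item For a cofibrant cdga $A$, the module $\Om^1_A$ of K\"ahler differentials is cofibrant and represents $\L_A$. For a map $C\to A$ of cofibrant cdgas, the cone of $A\otimes_C\Om^1_C\to\Om^1_A$ is $\L_{A/C}$, which vanishes if $A\otimes^{\L}_CA\to A$ is a quasi-isomorphism \cite[Sections 1.2.1 and 1.2.6]{TV}. Polyvectors on $X$ are computed on a cofibrant model $A$, as
$$\Pol(X,n)=\Sym_A(\T_A[-n-1]),\qquad \T_A=\Hom_A(\Om^1_A,A).$$
With the Schouten bracket this is a graded $P_{n+2}$-algebra, $\T_A$ having weight $1$.
\end{itemize}

\section{Operads and multi-derivations}

\subsection{The Lie algebra of multi-derivations}

An operad $\O$ gives a graded dg-Lie algebra $\Li(\O)=\bigoplus_{p\geq0}(s^{n+1}\O)(p)^{S_p}$, see \cite[Section 5.4]{LV}. Its bracket is the commutator of the product
$$(f\star g)(x_1,\dots,x_{p+q-1})=\sum_{I\sqcup J}\pm f(g(x_I),x_J),$$
where $f,g$ have weights $p,q$ and $|I|=q$. For $\O=\End_Y$ with $Y$ a complex, the elements of weight $p$ are the symmetric $p$-linear operations on $Y[n+1]$. The weight $0$ part is $Y[n+1]$ itself, and
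\begin{equation}\label{insert}
[f,x]=f(x,-,\dots,-)\qquad\text{for }x\in Y[n+1].
\end{equation}

Suppose that $\O$ is an operad under $\Comm$. An element of $\O(p)$ is a \emph{multi-derivation} if it satisfies the Leibniz identity in each of its $p$ inputs. We write $\MD(\O)\subset\Li(\O)$ for the subcomplex of elements that are suspensions of multi-derivations.

\begin{lem}\label{closed}
$\MD(\O)$ is a Lie subalgebra of $\Li(\O)$.
\end{lem}

\begin{proof}
An operad acts faithfully on its free algebra $Y$ on countably many generators, so we may assume $\O=\End_Y$. By symmetry and \eqref{insert}, an element $h$ of weight at least $2$ lies in $\MD(\O)$ if and only if $[h,x]$ does for all $x\in Y[n+1]$.

Take $f,g\in\MD(\O)$ of weights $p,q$, and argue by induction on $p+q$. If $p$ or $q$ is $0$, use \eqref{insert}. If $p=q=1$, then $[f,g]$ is a commutator of derivations. Otherwise $[f,g]$ has weight at least $2$, and $[[f,g],x]=[f,[g,x]]\pm[[f,x],g]$ lies in $\MD(\O)$ by induction.
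\end{proof}

\subsection{The operad $\Ph$}

\begin{defi}
The operad $\Ph$ is obtained from $\Comm$ by freely adjoining multi-derivations $l_p\in\MD(\Ph)$ of weight $p\geq2$ and degree $1$, with the differential \eqref{mc}.
\end{defi}

The differential respects the Leibniz relations by Lemma \ref{closed}, applied to the underlying graded operad. By construction, for every $\O$ under $\Comm$,
\begin{equation}\label{rep}
\Hom_{\Comm/\dgOp}(\Ph,\O)=\Hom_{\dgLie}(L_0,\MD(\O)).
\end{equation}

\begin{lem}\label{model}
The map $\Ph\to P_{n+1}$ which sends $l_2$ to the bracket and the other $l_p$ to zero is a quasi-isomorphism.
\end{lem}

\begin{proof}
The operad freely generated by the $l_p$ alone, with the differential \eqref{mc}, is $L=s^{-n}\Lie_\infty$. Let $W$ be an $L$-algebra. Each $l_p$ extends uniquely to a multi-derivation of the free commutative algebra $\Comm\circ W$, and the extension is symmetric by uniqueness. The left side of \eqref{mc} is then a multi-derivation vanishing on generators, so it is zero. Thus $\Comm\circ W$ is a $\Ph$-algebra.

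A map of $L$-algebras from $W$ to a $\Ph$-algebra extends uniquely to a multiplicative map $\phi$ on $\Comm\circ W$. The multi-derivations $\phi\, l_p$ and $l_p\,\phi^{\otimes p}$ agree on generators, so $\phi$ is a map of $\Ph$-algebras. Taking $W$ free, we get $\Ph=\Comm\circ L$. In the same way $P_{n+1}=\Comm\circ s^{-n}\Lie$, and our map is induced by the quasi-isomorphism $\Lie_\infty\to\Lie$.
\end{proof}

Choose a cofibrant replacement $C\to\Comm$, and factor $C\to\Ph$ as a cofibration $C\to R'$ followed by a trivial fibration. Put $R=\Comm\sqcup_CR'$. Then $R$ is cofibrant under $\Comm$, and $R'\to R$ is a quasi-isomorphism. The induced map
$$\rho:R\longrightarrow\Ph$$
is therefore a trivial fibration. Nothing more about $R$ will be needed.

\subsection{The moduli spaces of structures}

Let $Q$ be an operad under $\Comm$. A \emph{$Q$-structure} on a commutative algebra $Y$ is a map $Q\to\End_Y$ under $\Comm$. A morphism $\pi:U\to Y$ of commutative algebras also has an endomorphism operad,
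$$\End_\pi(p)=\{(f,g)\in\End_U(p)\times\End_Y(p)\ |\ \pi f=g\,\pi^{\otimes p}\}.$$
A map $Q\to\End_\pi$ under $\Comm$ is a pair of $Q$-structures preserved by $\pi$.

Let $Z$ be a commutative algebra in complexes, or a morphism of such. We write $\End_{Z,m}$ for the $\Om_m$-linear endomorphism operad of $Z\otimes\Om_m$, and define the simplicial set of $Q$-structures on $Z$ by
$$Q\{Z\}=\Hom_{\Comm/\dgOp}(Q,\End_{Z,\bullet}).$$
The definition of $P^h_{n+1}(Z)$ also makes sense in both cases.

\begin{prop}\label{spaces}
There are weak equivalences
$$\Ph\{Z\}\simeq\Map_{\dgLie}\big(k[-1](2),\MD(\End_Z)\big),\qquad R\{Z\}\simeq P^h_{n+1}(Z),$$
compatible with the projections from a morphism to its source and its target.
\end{prop}

\begin{proof}
Each component of $\End_{Z,m}$ or of $\MD(\End_{Z,m})$ is the value at $\Om_m$ of a dg endofunctor of complexes, such as $V\mapsto\Hom_k(Y^{\otimes p},Y\otimes V)$. Over a field, short exact sequences split as graded spaces and quasi-isomorphisms are homotopy equivalences. Such a functor therefore preserves finite limits, surjections and quasi-isomorphisms. As $\Om_\bullet$ is a frame, so are $\End_{Z,\bullet}$ and $\MD(\End_{Z,\bullet})$.

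The first equivalence now follows from \eqref{rep}. For the second, $R\{Z\}$ is the fiber of the Kan fibration $\Hom(R',\End_{Z,\bullet})\to\Hom(C,\End_{Z,\bullet})$ over the given product, and $C\to R'$ is a cofibrant model of $\Comm\to P_{n+1}$ by Lemma \ref{model}.
\end{proof}

\subsection{The universal lift}

A commutative algebra $U$ in right $\O$-modules is \emph{semi-free} if, forgetting differentials, $U=\Comm\circ G\circ\O$ for a symmetric sequence $G=\bigoplus_{i\geq0}G_i$ such that
$$d(G_i)\subset G_i\oplus(\Comm\circ G_{<i}\circ\O).$$
The first component of $d$ makes each $G_i$ a complex. By the small object argument, every commutative algebra in right $\O$-modules is the target of a trivial fibration from a semi-free one.

For any commutative algebra $U$ and any $U$-module $K$ in right $\O$-modules, put $H_p(U,K)=\Hom_\O(U^{\otimes p},K)$, and let $D_p(U,K)$ be its subcomplex of multi-derivations.

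\begin{lem}\label{lifting}
Let $\pi:U\to Y$ be a trivial fibration of commutative algebras in right $\O$-modules, with $U$ semi-free. Then the maps
$$H_p(U,U)\to H_p(U,Y),\qquad D_p(U,U)\to D_p(U,Y)$$
are trivial fibrations, and so are $\End_\pi\to\End_Y$ and $\MD(\End_\pi)\to\MD(\End_Y)$.
\end{lem}

\begin{proof}
The last two maps come from the first two by base change, shifts and $S_p$-invariants, so we consider the first two. Restriction to generators identifies the graded space $H_p(U,K)$, resp.\ $D_p(U,K)$, with $\Hom_{\mathbb S}(E,K)$, where $E=(\Comm\circ G)^{\otimes p}$, resp.\ $E=G^{\otimes p}$. Hence both maps are surjective. It remains to see that these complexes are acyclic for the acyclic module $K=\ker\pi$.

Decompose $E=\bigoplus_aE_a$, where $a=(a_0,a_1,\dots)$ records the number $a_i$ of factors from $G_i$. These finitely supported sequences are well-ordered by comparing the last entry at which they differ. Write $f_a$ for the restriction of $f$ to $E_a$. Since $U$ is semi-free,
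$$(df)_a=d(f_a)+\text{terms linear in the }f_b\text{ with }b<a,$$
where $d(f_a)$ is taken in the acyclic complex $\Hom_{\mathbb S}(E_a,K)$. Given a cycle $f$, we solve $dh=f$ by induction on $a$. Suppose that the $h_b$ with $b<a$ solve the equation below $a$, and let $h'$ be their extension by zero. The cycle $f-dh'$ vanishes below $a$, so its component at $a$ is a cycle. We take for $h_a$ a primitive of this component.
\end{proof}

Regard $\Comm$ as a commutative algebra in right $\Comm$-modules, and fix a trivial fibration $\nu:N\to\Comm$ with $N$ semi-free. Applying $-\circ_\Comm R$, or $-\circ_\Comm A$ for a commutative algebra $A$, gives maps
$$\nu_R:N_R=N\circ_\Comm R\longrightarrow R,\qquad\eps:B=N\circ_\Comm A\longrightarrow A$$
of commutative algebras, in right $R$-modules and in complexes respectively. If $G$ generates $N$, then $N_R$ and $B$ are semi-free on $G$ and on $G\circ A$.

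Both $\nu_R$ and $\eps$ are trivial fibrations. Indeed, $\Comm$ is a free right module, so $\nu$ has a right-linear section $t$. The cycle $\mathrm{id}-t\nu$ lies in the kernel of $H_1(N,N)\to H_1(N,\Comm)$, so it is a boundary by Lemma \ref{lifting}. Any dg functor preserves this section and this homotopy.

\begin{prop}\label{universal}
The commutative algebra $N_R$ in right $R$-modules has
\begin{itemize}
\item a $\Ph$-structure $u$ for which $\rho\nu_R:N_R\to\Ph$ is a map of $\Ph$-algebras;
\item an $R$-structure $v$ for which $\nu_R:N_R\to R$ is a map of $R$-algebras.
\end{itemize}
The maps $u\rho,\ v:R\to\End_{N_R}$ are left homotopic under $\Comm$.
\end{prop}

\begin{proof}
Lemma \ref{lifting} applies to $\rho\nu_R$ and to $\nu_R$. By \eqref{rep}, the left action of $\Ph$ on itself is a map $L_0\to\MD(\End_{\Ph})$. Since $L_0$ is cofibrant, it lifts to $\MD(\End_{\rho\nu_R})$, and this gives $u$. Since $R$ is cofibrant under $\Comm$, the left action $R\to\End_R$ lifts to $\End_{\nu_R}$, and this gives $v$.

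Both $u\rho$ and $v$ make $\rho\nu_R$ a map of $R$-algebras. They thus come from two lifts of the left action $R\to\End_{\Ph}$ through the trivial fibration $\End_{\rho\nu_R}\to\End_{\Ph}$, and two such lifts extend to a cylinder.
\end{proof}

\section{Proof of the main result}

We first check that a cofibrant cdga $A$ can be exchanged for its resolution $B$.

\begin{lem}\label{roof}
Let $A$ be a cofibrant cdga. For $Q=\Ph$ and for $Q=R$, the projections
$$Q\{B\}\longleftarrow Q\{\eps\}\longrightarrow Q\{A\}$$
are weak equivalences.
\end{lem}

\begin{proof}
By Proposition \ref{spaces}, it suffices to show that the projections out of $\End_\eps$ and $\MD(\End_\eps)$ are quasi-isomorphisms. Up to shifts and invariants, their components are the fiber products of
$$H_p(B,B)\to H_p(B,A)\leftarrow H_p(A,A),\qquad D_p(B,B)\to D_p(B,A)\leftarrow D_p(A,A).$$
In both diagrams the first arrow is a trivial fibration by Lemma \ref{lifting}, so we need the second to be a quasi-isomorphism. For $H_p$ this is clear. For $D_p$, consider the cofibrant cdga $B^+=k\oplus B$. The arrow is the $A$-linear dual of the $p$-th tensor power of
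$$A\otimes_{B^+}\Om^1_{B^+}\longrightarrow\Om^1_A .$$
This is a map of cofibrant $A$-modules with cone $\L_{A/B^+}$. Now $B^+\to A$ is the quasi-isomorphism $B^+\to k\oplus A\cong k\times A$ followed by the projection onto a factor. Hence $A\otimes^{\L}_{B^+}A\simeq A$ and the cone is acyclic. The map is thus a homotopy equivalence, and so are the duals of its tensor powers.
\end{proof}

\begin{teo}\label{comparison}
For every cofibrant cdga $A$, the map $\rho^*:\Ph\{A\}\to R\{A\}$ is a weak equivalence.
\end{teo}

\begin{proof}
An $m$-simplex $\alpha$ of $R\{A\}$ makes $A\otimes\Om_m$ an $R$-algebra $A_\alpha$ in $\Om_m$-modules. The functor $-\circ_RA_\alpha$, formed over $\Om_m$, sends $N_R$ to
$$N\circ_\Comm(A\otimes\Om_m)=B\otimes\Om_m,$$
a commutative algebra which does not depend on $\alpha$, and it sends $\nu_R$ to $\eps\otimes\Om_m$. This functor is symmetric monoidal and commutes with base change in $\Om_m$. So every $Q$-structure $w$ on $N_R$ defines a simplicial map
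$$w_*:R\{A\}\longrightarrow Q\{B\},\qquad\alpha\longmapsto w\circ_RA_\alpha,$$
naturally in $Q$. With $u$ and $v$ as in Proposition \ref{universal}, consider
$$\Ph\{A\}\xrightarrow{\ \rho^*\ }R\{A\}\xrightarrow{\ u_*\ }\Ph\{B\}\xrightarrow{\ \rho^*\ }R\{B\}.$$

\emph{The composite $u_*\rho^*$ is a weak equivalence.} Let $\beta$ be an $m$-simplex of $\Ph\{A\}$, and $\alpha=\rho^*\beta$. Then $\eps\otimes\Om_m$ factors as
$$N_R\circ_RA_\alpha\longrightarrow\Ph\circ_RA_\alpha\longrightarrow A_\alpha .$$
The first arrow is a map of $\Ph$-algebras by the choice of $u$. So is the second, which is given by the action $\beta$. Therefore $\beta\mapsto(u_*\rho^*\beta,\beta)$ is a section of $\Ph\{\eps\}\to\Ph\{A\}$, and the claim follows from Lemma \ref{roof}.

\emph{The composite $\rho^*u_*$ is a weak equivalence.} By the choice of $v$, the map $\alpha\mapsto(v_*\alpha,\alpha)$ is a section of $R\{\eps\}\to R\{A\}$. So $v_*$ is a weak equivalence, again by Lemma \ref{roof}. Let $h:I\to\End_{N_R}$ be a homotopy from $u\rho$ to $v$, where $I$ is a cylinder of $R$ under $\Comm$ with ends $i_0,i_1:R\to I$. Then
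$$\rho^*u_*=i_0^*h_*,\qquad v_*=i_1^*h_* .$$
The ends are weak equivalences between cofibrant objects, so $i_0^*,i_1^*:I\{B\}\to R\{B\}$ are weak equivalences. Hence so are $h_*$ and $\rho^*u_*$.

In the homotopy category, $u_*$ therefore has both a right and a left inverse. It is thus invertible, and so is $\rho^*:\Ph\{A\}\to R\{A\}$.
\end{proof}

It remains to pass from polyvectors to multi-derivations.

\begin{lem}\label{iota}
Let $\p=\bigoplus_{p\geq0}\p_p$ be a graded $P_{n+2}$-algebra with $\p_0=A$. The iterated brackets
$$\iota(\xi)(x_1,\dots,x_p)=[\dots[[\xi,x_1],x_2],\dots,x_p],\qquad\xi\in\p_p[n+1],\ \ x_i\in A[n+1],$$
define a map of graded dg-Lie algebras $\iota:\p[n+1]\to\MD(\End_A)$. If $A$ is a cofibrant cdga with $\L_A$ perfect and $\p=\Sym_A(\T_A[-n-1])$, then $\iota$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The operation $\iota(\xi)$ is symmetric because elements of weight $0$ commute, and it is a derivation in $x_p$ by the Leibniz rule. The map $\iota$ commutes with differentials. Put $\delta(\xi,\eta)=\iota[\xi,\eta]-[\iota\xi,\iota\eta]$. By \eqref{insert}, this vanishes if $\xi$ or $\eta$ has weight $0$. Otherwise it has positive weight, and the Jacobi identity and induction on the total weight give
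$$[\delta(\xi,\eta),x]=\delta(\xi,[\eta,x])\pm\delta([\xi,x],\eta)=0$$
for all $x\in A[n+1]$. By \eqref{insert} again, $\delta(\xi,\eta)=0$.

For the last statement, put $M=\Om^1_A[n+1]$ and write $(-)^\vee$ for the $A$-linear dual. The Schouten bracket with a function is contraction with its differential. So in weight $p$ the map $\iota$ is, up to shift and sign, the canonical map
$$\Sym^p_A(M^\vee)\longrightarrow(\Sym^p_AM)^\vee .$$
This map is natural in $M$, both sides preserve homotopies between module maps, and it is an isomorphism for semi-free modules of finite rank. Being cofibrant and perfect, $M$ is a retract up to homotopy of such a module. The map is therefore a quasi-isomorphism.
\end{proof}

\begin{teo}\label{main}
Let $A$ be any cdga and $X=\Spec\,A$. In the homotopy category of simplicial sets there is a natural map $\Pois(X,n)\to P^h_{n+1}(A)$, which is an isomorphism whenever $\L_X$ is perfect.
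\end{teo}

\begin{proof}
For a trivial fibration $\pi:A'\to A$, both projections out of $\End_\pi$ are quasi-isomorphisms, since we work over a field. They identify $P^h_{n+1}(A')$ with $P^h_{n+1}(A)$, so we may assume that $A$ is cofibrant. Using Lemma \ref{iota} and Proposition \ref{spaces}, we define the map to be
$$\Pois(X,n)\xrightarrow{\ \iota\ }\Map_{\dgLie}\big(k[-1](2),\MD(\End_A)\big)\simeq\Ph\{A\}\xrightarrow{\ \rho^*\ }R\{A\}\simeq P^h_{n+1}(A).$$
By Theorem \ref{comparison}, $\rho^*$ is always a weak equivalence. By Lemma \ref{iota}, so is $\iota$ when $\L_X$ is perfect.

Both spaces are functorial with respect to equivalences, and the map is natural in this sense. Indeed, the composite above is defined for any $\p$ as in Lemma \ref{iota}, in particular for any such model of $\Pol(X,n)$. Let $\phi:\p'\to\p$ be a trivial fibration between models, with weight $0$ part $\pi$. Then $(\iota,\iota\phi)$ maps $\p'[n+1]$ to $\MD(\End_\pi)$, and the remaining arrows commute with the two projections out of $\End_\pi$. The maps attached to $\p'$ and $\p$ therefore agree under the identification above. Since all graded $P_{n+2}$-algebras are fibrant, every equivalence of models is a zigzag of trivial fibrations, and naturality follows.
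\end{proof}

\begin{rem}
Perfectness enters only in Lemma \ref{iota}. If polyvectors are defined as multi-derivations of a cofibrant model, as in \cite{MS} and \cite{Pr}, the proof gives an equivalence for every $A$. It also applies to the unital versions of $\Comm$ and $P_{n+1}$. In that case $B$ is itself a cofibrant cdga, and it takes the place of $B^+$ in Lemma \ref{roof}.
\end{rem}

\begin{thebibliography}{CPTVV}

\bibitem[BM]{BM} C. Berger, I. Moerdijk, \emph{Axiomatic homotopy theory for operads}, Comment. Math. Helv. 78 (2003).

\bibitem[CPTVV]{CPTVV} D. Calaque, T. Pantev, B. To\"en, M. Vaqui\'e, G. Vezzosi, \emph{Shifted Poisson structures and deformation quantization}, J. Topol. 10 (2017); arXiv:1506.03699.

\bibitem[CF]{CF} A. Cattaneo, G. Felder, \emph{Relative formality theorem and quantisation of coisotropic submanifolds}, Adv. Math. 208 (2007).

\bibitem[Fr1]{Fr1} B. Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.

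\bibitem[Fr2]{Fr2} B. Fresse, \emph{The bar complex of an E-infinity algebra}, Adv. Math. 223 (2010); arXiv:math/0601085.

\bibitem[GK]{GK} V. Ginzburg, M. Kapranov, \emph{Koszul duality for operads}, Duke Math. J. 76 (1994).

\bibitem[GS]{GS} V. Guillemin, S. Sternberg, \emph{An algebraic model of transitive differential geometry}, Bull. Amer. Math. Soc. 70 (1964).

\bibitem[HRY]{HRY} P. Hackney, M. Robertson, D. Yau, \emph{Relative left properness of colored operads}, Algebr. Geom. Topol. 16 (2016); arXiv:1411.4668.

\bibitem[Hi]{Hi} V. Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra 25 (1997).

\bibitem[Ho]{Ho} M. Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem[LV]{LV} J.-L. Loday, B. Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem[Me]{Me} V. Melani, \emph{Poisson bivectors and Poisson brackets on affine derived stacks}, Adv. Math. 288 (2016); arXiv:1409.1863.

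\bibitem[MS]{MS} V. Melani, P. Safronov, \emph{Derived coisotropic structures I: affine case}, Selecta Math. 24 (2018); arXiv:1608.01482.

\bibitem[PTVV]{PTVV} T. Pantev, B. To\"en, M. Vaqui\'e, G. Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. IH\'ES 117 (2013).

\bibitem[Pr]{Pr} J. P. Pridham, \emph{Shifted Poisson and symplectic structures on derived $N$-stacks}, J. Topol. 10 (2017); arXiv:1504.01940.

\bibitem[Re]{Re} C. Rezk, \emph{Spaces of algebra structures and cohomology of operads}, PhD thesis, MIT, 1996.

\bibitem[Sa]{Sa} P. Safronov, \emph{Braces and Poisson additivity}, Compos. Math. 154 (2018); arXiv:1611.09668.

\bibitem[TV]{TV} B. To\"en, G. Vezzosi, \emph{Homotopical algebraic geometry II: geometric stacks and applications}, Mem. Amer. Math. Soc. 193 (2008).

\end{thebibliography}

\end{document}
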